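\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}
\title[Magnetic field chaos in the Edwards--Anderson model]{Chaos under a uniform magnetic field in the Edwards--Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Edwards--Anderson spin glass is chaotic under a uniform magnetic field, in every dimension and at every positive temperature. The overlap between a configuration in field $h$ and a configuration in zero field vanishes when first the volume tends to infinity and then $h$ tends to zero. The decorrelation takes place on a length scale of order at most $h^{-2}$. For couplings with a bounded density, the same holds for ground states.
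\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a finite subset of $\zz^d$, or a torus $(\zz/L\zz)^d$ with $L\ge 3$, and join nearest neighbors in $V$ by edges. Attach i.i.d.\ random variables $J_{xy}$, called {\it couplings}, to the edges. We assume throughout that their law is symmetric about zero and satisfies $\ee e^{tJ_{xy}}\le e^{t^2/2}$ for all real $t$. This covers the two usual choices, standard Gaussian and $\pm1$. The Edwards--Anderson (EA) model at inverse temperature $\beta$ in the uniform field $h$ gives each $\sigma\in\{-1,1\}^V$ a probability proportional to
\[
\exp\biggl(\beta\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y+\beta h\sum_{x}\sigma_x\biggr)\, ,
\]
where the first sum runs over edges. When $\beta=\infty$, the Gibbs measure is the uniform distribution on the ground states.

The model was proposed in \cite{ea75}, and the nature of its low temperature phase is still disputed. The two main theories agree on one point: the phase is {\it chaotic}, meaning that an arbitrarily small perturbation rearranges the equilibrium configurations at large scales \cite{bm87, fh88}. The simplest perturbation is a uniform magnetic field. Adapting the argument of Imry and Ma \cite{im75}, Fisher and Huse \cite{fh86, fh88} predicted that a field $h$ erases the zero-field pattern of spins beyond a length of order $h^{-2/(d-2\theta)}$, where $\theta$ is the stiffness exponent. They also argued that $\theta\le (d-1)/2$, so that this length is at most of order $h^{-2}$. Kondor \cite{kondor89} derived chaos in the field from the replica theory. Ritort \cite{ritort94} compares the two theories and tests them numerically.

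The rigorous work on chaos in the EA model concerns a different perturbation, in which independent noise is added to the couplings. Chatterjee \cite{chatterjee23} proved chaos of this kind for the ground state, and Chen, Kim and Sen \cite{cks24} treated positive temperatures and more general models. These proofs rest on a Hermite expansion in the couplings and need fresh noise on the edges. For mean-field models, Chen \cite{chen14} proved chaos under suitable random changes of the field. To our knowledge, chaos under a uniform field has not been proved for the EA model. It appears as a hypothesis in recent work of Nishimori \cite{nishimori25, nishimori26}.

To state the problem precisely, fix $\beta,\beta'\in(0,\infty]$. Given the couplings, draw $\sigma$ from the Gibbs measure at inverse temperature $\beta$ in the field $h$. Independently, draw $\xi$ from the Gibbs measure at inverse temperature $\beta'$ in zero field. The main case is $\beta'=\beta$. A {\it cube of side $k$} is a translate of $\{1,\ldots,k\}^d$ contained in $V$, with $k\le L$ in the case of the torus. The {\it overlap} in a cube $B$ is
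\[
R_B:=\frac{1}{|B|}\sum_{x\in B}\sigma_x\xi_x\, .
\]
When $V$ is itself a cube or a torus of side $L$, write $R$ for $R_V$. Spin glass order at $\beta'=\beta$ means that for $h=0$, the quantity $\ee(R^2)$ stays bounded away from zero as $L\to\infty$. Following \cite[Section 2]{ritort94}, the ordered phase is called chaotic in the field if the large volume limit of $\ee(R^2)$ drops discontinuously when the field is switched on. Our main result shows that it drops all the way to zero. Below, $\pp$ and $\ee$ refer to the joint law of the couplings and the spins.

\begin{thm}\label{mainthm}
There is a constant $c>0$, depending only on $d$, such that for all $\beta\in(0,\infty)$, $\beta'\in(0,\infty]$, $h,r\in(0,1]$, and every cube $B\subseteq V$ of side $k$,
\[
\pp\biggl(|R_B|\ge \frac{(\beta h)^2}{3}+r\biggr)\le 8\exp\bigl(-c\min\{\beta,1\}\,r^{2d+4}(h^2k)^d\bigr)\, .
\]
\end{thm}

In particular, $\limsup_{L\to\infty}\ee(R^2)\le(\beta h)^4/9$, and therefore
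\begin{equation}\label{chaos}
\lim_{h\downarrow0}\,\limsup_{L\to\infty}\,\ee(R^2)=0\, .
\end{equation}
Moreover, $R\to0$ in probability whenever $h\to0$ and $h^2L\to\infty$ together. Since the bound does not depend on $V$, the overlap is already small in every cube of side much larger than $h^{-2}$ inside an arbitrarily large system. This is the Fisher--Huse bound on the chaos length.

The term $(\beta h)^2$ makes Theorem \ref{mainthm} useless at zero temperature. For continuous couplings it can be replaced by a term that does not involve $\beta$.

\begin{thm}\label{zerothm}
Suppose that the couplings have a density bounded by $K$. Then the inequality of Theorem \ref{mainthm} holds for all $\beta\in(0,\infty]$, with $(1+68K)h^{1/5}$ in place of $(\beta h)^2/3$. In particular, \eqref{chaos} holds for ground states.
\end{thm}

The physical theories predict more than this, namely that the limiting overlap is exactly zero at each fixed $h>0$. We do not prove that. At fixed $h$ we show only that the limiting overlap is $O(h^2)$ at positive temperature and $O(h^{1/5})$ at zero temperature. The case of $\pm1$ couplings at $\beta=\infty$ is also left open, and our results say nothing about whether a different spin glass phase exists in the presence of the field.

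Here is an application. Nishimori's model with correlated disorder \cite{nishimori25, nishimori26} has couplings $\tau_{xy}:=J_{xy}\xi_x\xi_y$, where $J_{xy}=\pm1$ and $\xi$ is as above. At $\beta=\beta'$ it is ferromagnetically ordered exactly when the EA model has spin glass order. Assuming chaos in the field, Nishimori deduced that random fields destroy this ferromagnetic order in every dimension, in contrast with an ordinary ferromagnet. The following version needs no assumption.

\begin{cor}\label{nishcor}
Let $(\nu_x)_{x\in V}$ be i.i.d.\ uniform signs, independent of $(J,\xi)$. Draw $S$ from the Ising model with couplings $\tau_{xy}$ and fields $h\nu_x$ at inverse temperature $\beta<\infty$. Then the magnetization $|B|^{-1}\sum_{x\in B}S_x$ satisfies the inequality of Theorem \ref{mainthm} in place of $R_B$. In particular, it vanishes when first $k\to\infty$ and then $h\to0$.
\end{cor}

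The proofs occupy the next section and use two tools: gauge invariance, and an entropy inequality. Gauge invariance turns the uniform field into a field with random signs. It also suggests that flipping a region costs only the square root of its surface area. This observation is due to Fisher and Huse; for rigorous bounds of this type, see \cite{cgs09}. The obstacle to using it is that $\xi$ itself depends on the couplings along the surface. We get around this by giving the random signs a small bias in the direction of $\xi$. A biased field carries little information about the couplings, and this is enough to carry out the Imry--Ma comparison. The idea of testing an order parameter by shifting the disorder goes back to Aizenman and Wehr \cite{aw90}.

\section{Proof}
For couplings $J$ and a field $b\in\rr^V$, define
\[
F(J,b):=\frac1\beta\log\sum_{\sigma\in\{-1,1\}^V}\exp\biggl(\beta\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y+\beta\sum_xb_x\sigma_x\biggr)\, ,
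\]
and for $\beta=\infty$ define $F$ as the limit of this expression. The function $F$ is convex in $b$, and it is $1$-Lipschitz in each $J_{xy}$ and each $b_x$. Products of vectors are taken coordinatewise. For $s\in\{-1,1\}^V$, let $J^s_{xy}:=s_xs_yJ_{xy}$. The substitution $\sigma\mapsto s\sigma$ carries the Gibbs measure with parameters $(J,sb)$ to the one with parameters $(J^s,b)$, and gives
\begin{equation}\label{gauge}
F(J,sb)=F(J^s,b)\, .
\end{equation}
By symmetry of the couplings, $J^s$ has the same law as $J$ for each fixed $s$.

The first lemma is the usual passage from a uniform field to a random one.

\begin{lmm}\label{gaugelmm}
Let $(\eta_x)_{x\in V}$ be i.i.d.\ uniform signs, independent of $(J,\xi)$. Given $(J,\xi,\eta)$, draw $\sigma$ from the Gibbs measure with couplings $J$ and field $h\eta$ at inverse temperature $\beta$. Then $\sigma\xi$ has the same law as in the introduction.
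\end{lmm}
\begin{proof}
Condition on $\eta$. The couplings $J^\eta$ have the law of $J$. Given these couplings, $\eta\xi$ and $\eta\sigma$ are independent. The first is a sample from the zero-field Gibbs measure with couplings $J^\eta$, and the second is a sample from the Gibbs measure with couplings $J^\eta$ in the uniform field $h$. Their product is $\sigma\xi$.
\end{proof}

From now on, $(J,\xi,\eta,\sigma)$ is as in Lemma \ref{gaugelmm}. The next lemma combines a standard concentration inequality with its dual form \cite{bg99}. We include the short argument. Relative entropy is always taken with natural logarithms.

\begin{lmm}\label{conclmm}
Let $X_1,\ldots,X_m$ be independent, with $\ee e^{tX_i}\le e^{t^2/2}$ for all $i$ and $t$, and let $Y$ be independent of $X=(X_1,\ldots,X_m)$. Let $f(x,y)$ be $a$-Lipschitz in each $x_i$, and put $\bar f(y):=\ee f(X,y)$. Then for $u\ge0$,
\begin{equation}\label{tail}
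\pp\bigl(f(X,Y)-\bar f(Y)\ge u\bigr)\le e^{-u^2/(4a^2m)}\, .
\end{equation}
If the law of $(X',Y')$ has relative entropy at most $D$ with respect to the law of $(X,Y)$, then
\begin{equation}\label{transport}
\bigl|\ee\bigl(f(X',Y')-\bar f(Y')\bigr)\bigr|\le 2a\sqrt{mD}\, .
\end{equation}
\end{lmm}
\begin{proof}
Let $g$ be an $a$-Lipschitz function of one variable and let $X_i^*$ be an independent copy of $X_i$. By Jensen's inequality and symmetry,
\begin{align*}
\ee e^{t(g(X_i)-\ee g(X_i))}&\le\ee\cosh\bigl(t(g(X_i)-g(X_i^*))\bigr)\\
&\le\ee\cosh\bigl(ta(X_i-X_i^*)\bigr)\le e^{t^2a^2}\, .
\end{align*}
Integrating out one coordinate at a time gives
\[
\ee e^{t(f(X,Y)-\bar f(Y))}\le e^{t^2a^2m}\qquad\text{for all real }t\, .
\]
Markov's inequality yields \eqref{tail}. The variational formula for relative entropy yields $t\,\ee(f(X',Y')-\bar f(Y'))\le D+t^2a^2m$, and optimizing over $t$ proves \eqref{transport}.
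\end{proof}

Fix a cube $B$ of side $k$, and let $n:=k^d$. Fix one of the two choices $w=(\xi_x)_{x\in B}$ or $w=(-\xi_x)_{x\in B}$. Let $\cg$ be the $\sigma$-algebra generated by $J$, $\xi$ and $(\eta_x)_{x\notin B}$. For $b\in\rr^B$, let $G(b)$ be the value of $F$ at the couplings $J$ and the field that equals $b$ on $B$ and $h\eta$ outside $B$. For $\delta\in[0,1]$, let $P_\delta$ be the product measure on $\{-1,1\}^B$ under which the coordinate $y_x$ has mean $\delta w_x$. Thus $P_0$ is uniform, and the density of $P_\delta$ with respect to $P_0$ is $\prod_x(1+\delta w_xy_x)$. Define
\[
\Phi(\delta,\lambda):=\sum_{y\in\{-1,1\}^B}P_\delta(y)\,G(hy+\lambda w)\, .
\]
This is a $\cg$-measurable random variable. The parameter $\delta$ biases the signs of the field towards $w$, while $\lambda$ adds a field along $w$.

The following lemma is the heart of the proof. A bias of size $\delta$ could in principle raise the free energy by an amount of order $h\delta n$. The lemma shows that for small $\delta$ the actual gain is much smaller.

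\begin{lmm}\label{biaslmm}
Let $\beta\in(0,\infty]$ and $\delta\in(0,1]$, and let $\ell$ be an integer with $1\le\ell\le k$. With probability at least $1-e^{-\delta^2n}$,
\[
\Phi(\delta,0)-\Phi(0,0)\le 10\,\delta n\sqrt{d/\ell}+\sqrt2\,h\delta^2n\,\ell^{d/2}\, .
\]
\end{lmm}
\begin{proof}
Divide each side of $B$ into $\lceil k/\ell\rceil$ intervals of at most $\ell$ sites. This partitions $B$ into blocks of at most $\ell^d$ sites. Let $\cc$ be the set of edges that have an endpoint in $B$ but do not have both endpoints in one block. In each coordinate direction, each of the $k^{d-1}$ lines through $B$ contains at most $\lceil k/\ell\rceil+1\le3k/\ell$ such edges. Hence
\[
|\cc|\le 3dn/\ell\, .
\]
Let $\eta'\in\{-1,1\}^V$ agree with $\eta$ outside $B$, and let its restriction to $B$ have conditional law $P_\delta$ given $\cg$. Let $s\in\{-1,1\}^V$ be independent of everything else, equal to $1$ outside $B$, and constant on each block, with independent uniform signs on different blocks. Then
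\[
\Phi(\delta,0)=\ee\bigl(F(J,h\eta')\,\big|\,\cg\bigr)\, .
\]
We compare both $\Phi(0,0)$ and $\Phi(\delta,0)$ with
\[
\Psi:=\ee\bigl(F(J,hs\eta')\,\big|\,\cg\bigr)\, .
\]

First, the random signs $s$ almost hide the bias. Given $\cg$, the restrictions of $s\eta'$ to different blocks are independent. On a block $A$ with $v$ sites, the density of $s\eta'$ with respect to the uniform measure is
\[
\rho(y)=\frac12\prod_{x\in A}(1+\delta w_xy_x)+\frac12\prod_{x\in A}(1-\delta w_xy_x)=\sum_{\substack{I\subseteq A\\ |I|\text{ even}}}\delta^{|I|}\prod_{x\in I}w_xy_x\, .
\]
By orthogonality, the average of $\rho^2$ under the uniform measure is
\[
\sum_{j\ge0}\binom{v}{2j}\delta^{4j}\le\cosh(v\delta^2)\le e^{v^2\delta^4/2}\, .
\]
By Jensen's inequality, the relative entropy of $\rho$ is at most the logarithm of this average. Summing over the blocks, we find that the conditional law of $(s_x\eta'_x)_{x\in B}$ has relative entropy at most $n\ell^d\delta^4/2$ with respect to $P_0$. Apply \eqref{transport} conditionally on $\cg$ to the function $y\mapsto G(hy)$, with $a=h$ and $m=n$. This gives, almost surely,
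\begin{equation}\label{hide}
\Psi-\Phi(0,0)\le\sqrt2\,h\delta^2n\,\ell^{d/2}\, .
\end{equation}

Second, multiplying the field by $s$ changes the free energy very little. Let $\ce\in\cg$ be any event with $\pp(\ce)\ge e^{-\delta^2n}$. The law of $(J,\xi,\eta')$ under $\pp(\,\cdot\,|\,\ce)$ has density
\[
\frac{1_\ce}{\pp(\ce)}\prod_{x\in B}(1+\delta w_x\eta_x)
\]
with respect to the law of $(J,\xi,\eta)$. Its relative entropy is therefore at most
\[
\log\frac1{\pp(\ce)}+n\log(1+\delta^2)\le2\delta^2n\, .
\]
Forgetting $\xi$ cannot increase relative entropy. So under $\pp(\,\cdot\,|\,\ce)$, the law of $(J,\eta')$ has relative entropy at most $2\delta^2n$ with respect to the law of $(J,\eta)$, which is a product measure. For each fixed value of $s$, the same bound holds for $(J^s,\eta')$, because the map $J\mapsto J^s$ preserves this product measure.

Let $\bar F(J,b)$ be the average of $F(J,b)$ over the couplings of the edges in $\cc$, with all other couplings held fixed. Apply \eqref{transport} with $X=(J_e)_{e\in\cc}$, with $Y$ consisting of $\eta$ and the remaining couplings, and with $a=1$. For each fixed value of $s$, including $s\equiv1$, we get
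\begin{equation}\label{cut}
\bigl|\ee\bigl(F(J^s,h\eta')-\bar F(J^s,h\eta')\,\big|\,\ce\bigr)\bigr|\le2\sqrt{2\delta^2n|\cc|}\le2\delta n\sqrt{6d/\ell}\, .
\end{equation}
The couplings $J^s$ and $J$ agree outside $\cc$, so $\bar F(J^s,h\eta')=\bar F(J,h\eta')$. Also, $F(J^s,h\eta')=F(J,hs\eta')$ by \eqref{gauge}. Use \eqref{cut} once for a general $s$ and once for $s\equiv1$, subtract, and average over $s$. Since $\ce\in\cg$, the result is
\[
\ee\bigl(\Phi(\delta,0)-\Psi\,\big|\,\ce\bigr)\le4\delta n\sqrt{6d/\ell}\le10\,\delta n\sqrt{d/\ell}\, .
\]
This inequality cannot hold for the event
\[
\ce=\bigl\{\Phi(\delta,0)-\Psi>10\,\delta n\sqrt{d/\ell}\bigr\}\, ,
\]
so this event has probability less than $e^{-\delta^2n}$. Together with \eqref{hide}, this proves the lemma.
\end{proof}

The overlap is governed by $\lambda$, and not by $\delta$. The next lemma shows that a bias of size $\delta$ acts almost like a field of size $h\delta$. The error in this comparison is the source of the terms $(\beta h)^2/3$ and $h^{1/5}$ in the theorems. Define
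\[
\mu:=\frac1{hn}\sum_yP_0(y)\bigl(G(2hy)-G(hy)\bigr)\, ,\qquad \ve:=\min\biggl\{\frac{(\beta h)^2}3,\ \mu\biggr\}\, .
\]

\begin{lmm}\label{complmm}
For all $\beta\in(0,\infty]$ and $\delta\in(0,1]$,
\[
\Phi(0,h\delta)\le\Phi(\delta,0)+h\delta n(\ve+7\delta)\, .
\]
\end{lmm}
\begin{proof}
Fix the values of $J$, $\xi$ and $(\eta_x)_{x\notin B}$. Both sides converge as $\beta\to\infty$, so we may assume that $\beta<\infty$. For $t\in[0,1]$, let
\[
\phi(t):=\Phi((1-t)\delta,\,th\delta)\, .
\]
It suffices to show that $\phi'(t)\le h\delta n(\ve+7\delta)$. Fix $t$, write $E$ for the average over $y$ with respect to $P_{(1-t)\delta}$, and write $\avg{\cdot}$ for the Gibbs average when the field on $B$ is $hy+th\delta w$.

For $x\in B$, the derivative of $G$ in the coordinate $b_x$ is the Gibbs average of $\sigma_x$. As a function of $b_x$, this has the form $T(b_x+\text{constant})$, where $T(u):=\tanh(\beta u)$. Thus $\avg{\sigma_x}=T(u_x+hy_x)$ for some $u_x$ that does not depend on $y_x$. Put
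\begin{gather*}
A_x:=\frac1{2h}\int_{-h}^hT(u_x+v)\,dv\, ,\qquad M_x:=\frac{T(u_x+h)+T(u_x-h)}2\, ,\\
D_x:=\frac{T(u_x+h)-T(u_x-h)}2\, .
\end{gather*}
These three quantities do not depend on $y_x$. Moreover $0\le D_x\le1$ and $\avg{\sigma_x}=M_x+y_xD_x$. Changing $y_x$ from $-1$ to $1$ increases $G(hy+th\delta w)$ by $2hA_x$. Therefore the partial derivatives of $\Phi$ in its two arguments, at the point $((1-t)\delta,th\delta)$, are
\[
\partial_1\Phi=h\sum_{x\in B}w_xEA_x\, ,\qquad
\partial_2\Phi=\sum_{x\in B}\bigl(w_xEM_x+(1-t)\delta ED_x\bigr)\, .
\]
Consequently,
\begin{equation}\label{deriv}
\phi'(t)=h\delta\,\partial_2\Phi-\delta\,\partial_1\Phi\le h\delta\sum_{x\in B}E|M_x-A_x|+h\delta^2n\, .
\end{equation}

We bound the sum in two ways. Since $|T''|\le\beta^2$, the error estimate for the trapezoidal rule gives
\begin{equation}\label{trap}
|M_x-A_x|\le\frac{(2h)^2}{12}\,\beta^2=\frac{(\beta h)^2}3\, .
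\end{equation}
Since $T$ is increasing, we also have $|M_x-A_x|\le D_x$. Now
\[
E\bigl(y_x\avg{\sigma_x}\bigr)=ED_x+(1-t)\delta w_xEM_x\ge ED_x-\delta\, ,
\]
and by the convexity and the Lipschitz property of $G$,
\begin{align*}
h\sum_{x\in B}y_x\avg{\sigma_x}&\le G(2hy+th\delta w)-G(hy+th\delta w)\\
&\le G(2hy)-G(hy)+2h\delta n\, .
\end{align*}
The measures $P_{(1-t)\delta}$ and $P_0$ can be coupled so that each coordinate differs with probability at most $\delta/2$. Flipping one coordinate of $y$ changes $G(2hy)-G(hy)$ by at most $6h$. Hence
\[
E\bigl(G(2hy)-G(hy)\bigr)\le hn\mu+3h\delta n\, .
\]
The last three displays show that
\begin{equation}\label{second}
\sum_{x\in B}E|M_x-A_x|\le\sum_{x\in B}ED_x\le n(\mu+6\delta)\, .
\end{equation}
Substituting the better of \eqref{trap} and \eqref{second} into \eqref{deriv} finishes the proof.
\end{proof}

The last lemma is needed only for Theorem \ref{zerothm}. It says that a weak field induces little magnetization, even at zero temperature.

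\begin{lmm}\label{maglmm}
Suppose that the couplings have a density bounded by $K$. Let $h\in(0,1]$, $h^{-3/5}\le\beta\le\infty$ and $k\ge h^{-2}$. Then for all $u\ge0$,
\[
\pp\bigl(\mu>(1+68K)h^{1/5}+u\bigr)\le e^{-h^2u^2n/(16d)}\, .
\]
\end{lmm}
\begin{proof}
Call an edge internal if both of its endpoints lie in $B$. Let $\ch$ be the $\sigma$-algebra generated by $(\eta_x)_{x\notin B}$ and the couplings of the edges that are not internal, and write $\ee'$ for conditional expectation given $\ch$. The variable $hn\mu$ is a function of $J$ and $(\eta_x)_{x\notin B}$, and it is $2$-Lipschitz in each coupling. There are at most $dn$ internal edges. By \eqref{tail}, it is therefore enough to prove that
\begin{equation}\label{meanmu}
\ee'\mu\le(1+68K)h^{1/5}\, .
\end{equation}
Since $|\mu|\le1$, we may assume by bounded convergence that $\beta<\infty$. Let $\avg{\cdot}$ now denote the Gibbs average for the field that equals $2h\eta$ on $B$ and $h\eta$ outside $B$. By convexity of $G$,
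\begin{equation}\label{convmu}
\ee'\mu\le\frac1n\sum_{x\in B}\ee'\bigl(\eta_x\avg{\sigma_x}\bigr)\, .
\end{equation}

Let $m_0:=\lceil h^{-2/5}\rceil$, so that $m_0\le k$. Partition $B$ into straight segments, each having between $m_0$ and $2m_0$ sites. Fix one such segment $I$, with $m$ sites. Then $h^{-2/5}\le m\le4h^{-2/5}$. Let $\avg{\cdot}^\circ$ be the Gibbs average obtained from $\avg{\cdot}$ by switching off the field on $I$.

Let $e=\{x,x'\}$ be one of the $m-1$ edges joining consecutive sites of $I$, and write $\sigma_e:=\sigma_x\sigma_{x'}$. Then
\[
\avg{\sigma_e}^\circ=\tanh\bigl(\beta(J_e+c_e)\bigr)\, ,
\]
where $c_e$ depends neither on $J_e$ nor on $(\eta_x)_{x\in I}$. Let $\zeta_e$ be the sign of $J_e+c_e$. Switching the field on $I$ back on multiplies the weight of each configuration by a factor between $e^{-2\beta hm}$ and $e^{2\beta hm}$. Hence
\[
\avg{1_{\{\sigma_e\ne\zeta_e\}}}\le\min\bigl\{1,\ e^{-2\beta|J_e+c_e|+4\beta hm}\bigr\}\, .
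\]
Integrating over $J_e$ gives
\[
\ee'\avg{1_{\{\sigma_e\ne\zeta_e\}}}\le K(4hm+1/\beta)\, .
\]
If $\sigma_e=\zeta_e$ for all $m-1$ edges, then the restriction of $\sigma$ to $I$ equals $\pm z$, where $z\in\{-1,1\}^I$ is determined by the signs $\zeta_e$. In particular, $z$ is independent of $(\eta_x)_{x\in I}$ given $\ch$. It follows that
\begin{align*}
\frac1m\sum_{x\in I}\ee'\bigl(\eta_x\avg{\sigma_x}\bigr)&\le\frac1m\,\ee'\biggl|\sum_{x\in I}\eta_xz_x\biggr|+mK(4hm+1/\beta)\\
&\le m^{-1/2}+4Khm^2+Km/\beta\le(1+68K)h^{1/5}\, .
\end{align*}
Summing over the segments and using \eqref{convmu}, we obtain \eqref{meanmu}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{zerothm}]
Let $\ve_0:=(\beta h)^2/3$ in the case of Theorem \ref{mainthm}, and $\ve_0:=(1+68K)h^{1/5}$ in the case of Theorem \ref{zerothm}. Choose
\[
\ell:=\biggl\lceil\frac{6400\,d}{h^2r^2}\biggr\rceil\, ,\qquad\delta:=\frac r{72\,\ell^{d/2}}\, ,\qquad\lambda:=h\delta\, .
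\]
Then $h^2r^2\ell\le6401\,d$ and $\delta\le h$. If $k<\ell$, then $r^{2d+4}(h^2k)^d\le(6401\,d)^d$, and the desired inequality is trivial provided that $c\le(6401\,d)^{-d}$. So assume that $k\ge\ell$. Put
\[
p:=\exp\biggl(-\frac{\min\{\beta,1\}\,\delta^2r^2n}{256\,d}\biggr)\, .
\]
We will discard three events, each of probability at most $p$.

Our choices ensure that $10\sqrt{d/\ell}\le hr/8$ and $\sqrt2\,\delta\ell^{d/2}+7\delta\le r/8$. By Lemmas \ref{biaslmm} and \ref{complmm}, outside an event of probability at most $p$,
\begin{equation}\label{one}
\Phi(0,\lambda)-\Phi(0,0)\le\lambda n(\ve+r/4)\, .
\end{equation}

Next, outside an event of probability at most $p$,
\begin{equation}\label{two}
\ve\le\ve_0+r/4\, .
\end{equation}
For Theorem \ref{mainthm} this is immediate from the definition of $\ve$. For Theorem \ref{zerothm} it is immediate when $\beta<h^{-3/5}$, because then $(\beta h)^2\le h^{4/5}\le h^{1/5}$. When $\beta\ge h^{-3/5}$, it follows from Lemma \ref{maglmm} with $u=r/4$, since $k\ge\ell\ge h^{-2}$ and $h\ge\delta$.

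Finally, write $\eta_B:=(\eta_x)_{x\in B}$ and let
\[
W:=G(h\eta_B+\lambda w)-G(h\eta_B)\, .
\]
The vector $\eta_B$ is uniform and independent of $\cg$, so that $\ee(W\,|\,\cg)=\Phi(0,\lambda)-\Phi(0,0)$. Also, $W$ is $2h$-Lipschitz in each coordinate of $\eta_B$. By \eqref{tail}, outside an event of probability at most $e^{-\delta^2r^2n/256}\le p$,
\begin{equation}\label{three}
W\le\Phi(0,\lambda)-\Phi(0,0)+\lambda nr/4\, .
\end{equation}

Suppose that $(J,\xi,\eta)$ satisfies \eqref{one}, \eqref{two} and \eqref{three}, so that
\[
W\le\lambda n(\ve_0+3r/4)\, .
\]
Let $\avg{\cdot}$ be the average over $\sigma$ given $(J,\xi,\eta)$, and let $Q:=\sum_{x\in B}w_x\sigma_x$. If $\beta<\infty$, then $\avg{e^{\beta\lambda Q}}=e^{\beta W}$, and Markov's inequality gives
\[
\avg{1_{\{Q\ge n(\ve_0+r)\}}}\le e^{-\beta h\delta nr/4}\le p\, .
\]
If $\beta=\infty$, then every ground state satisfies $\lambda Q\le W$, and the left side above is zero. In both cases we conclude that
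\[
\pp\bigl(Q\ge n(\ve_0+r)\bigr)\le4p\, .
\]
The two choices of $w$ give $Q=nR_B$ and $Q=-nR_B$. Hence $\pp(|R_B|\ge\ve_0+r)\le8p$, and by Lemma \ref{gaugelmm} the same bound holds for the model in a uniform field. Both theorems follow, because
\[
\delta^2r^2n\ge\frac{r^{2d+4}(h^2k)^d}{72^2\,(6401\,d)^d}\, .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{nishcor}]
Put $\eta:=\nu\xi$ and $\sigma:=S\xi$. The coordinates of $\eta$ are i.i.d.\ uniform signs, independent of $(J,\xi)$. Since $\tau=J^\xi$, the conditional law of $\sigma$ given $(J,\xi,\eta)$ is the Gibbs measure with couplings $J$ and field $h\eta$. Thus $S=\sigma\xi$ is exactly the vector in Lemma \ref{gaugelmm}, and Theorem \ref{mainthm} applies to its average over $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw90} M. Aizenman and J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. {\it Comm. Math. Phys.} {\bf 130} (1990), 489--528.

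\bibitem{bg99} S. G. Bobkov and F. G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. {\it J. Funct. Anal.} {\bf 163} (1999), 1--28.

\bibitem{bm87} A. J. Bray and M. A. Moore. Chaotic nature of the spin-glass phase. {\it Phys. Rev. Lett.} {\bf 58} (1987), 57--60.

\bibitem{chatterjee23} S. Chatterjee. Spin glass phase at zero temperature in the Edwards--Anderson model. arXiv:2301.04112 (2023).

\bibitem{chen14} W.-K. Chen. Chaos in the mixed even-spin models. {\it Comm. Math. Phys.} {\bf 328} (2014), 867--901.

\bibitem{cks24} W.-K. Chen, H. Kim and A. Sen. Disorder chaos in short-range, diluted, and L\'evy spin glasses. arXiv:2404.09409 (2024).

\bibitem{cgs09} P. Contucci, C. Giardin\`a and C. Giberti. Interaction-flip identities in spin glasses. {\it J. Stat. Phys.} {\bf 135} (2009), 1181--1203.

\bibitem{ea75} S. F. Edwards and P. W. Anderson. Theory of spin glasses. {\it J. Phys. F} {\bf 5} (1975), 965--974.

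\bibitem{fh86} D. S. Fisher and D. A. Huse. Ordered phase of short-range Ising spin-glasses. {\it Phys. Rev. Lett.} {\bf 56} (1986), 1601--1604.

\bibitem{fh88} D. S. Fisher and D. A. Huse. Equilibrium behavior of the spin-glass ordered phase. {\it Phys. Rev. B} {\bf 38} (1988), 386--411.

\bibitem{im75} Y. Imry and S.-k. Ma. Random-field instability of the ordered state of continuous symmetry. {\it Phys. Rev. Lett.} {\bf 35} (1975), 1399--1401.

\bibitem{kondor89} I. Kondor. On chaos in spin glasses. {\it J. Phys. A} {\bf 22} (1989), L163--L168.

\bibitem{nishimori25} H. Nishimori. Instability of the ferromagnetic phase under random fields in an Ising spin glass with correlated disorder. arXiv:2501.05658 (2025).

\bibitem{nishimori26} H. Nishimori. Physical interpretation of spin-glass models with correlated disorder. arXiv:2611.16765 (2026).

\bibitem{ritort94} F. Ritort. Static chaos and scaling behaviour in the spin-glass phase. {\it Phys. Rev. B} {\bf 50} (1994), 6844--6853.

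\end{thebibliography}

\end{document}
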